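\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Canonical bases and the ferromagnetic\\ ordering of energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the representations of simple Lie algebras whose Heisenberg chains
have ferromagnetic ordering of energy levels. Let $V$ be a non-trivial irreducible
representation of a simple Lie algebra $\fg$. For an open ferromagnetic chain with
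$V$ at each site, let $E(\lambda)$ be the lowest energy of a multiplet of highest
weight $\lambda$. We prove that $E$ is decreasing for the dominance order, for all
lengths and all positive couplings, if and only if $\fg=\fsl(N)$ and $V$ is a
symmetric power of the vector representation or of its dual. The ordering was
previously known for $\fsl(2)$ and for the vector representation. We also prove the
ordering, with weak inequalities, for chains of unequal symmetric powers, and we
find the exact spectral gap for every $\fg$ and $V$.
\end{abstract}

\tableofcontents

\section{Introduction}
This article applies the theory of canonical bases to the spectrum of a quantum
spin chain. The space of states of a chain is a tensor product of representations
of a Lie algebra $\fg$, and the Hamiltonian commutes with $\fg$. Each isotypic
component therefore has a lowest energy, $E(\lambda)$. These numbers can rarely be
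computed, and an ordering theorem compares them without computing them.

For $\fsl(2)$ the components are labelled by the total spin. Lieb and Mattis
\cite{LM} proved in 1962 that, for a bipartite antiferromagnet, the lowest energy
increases with the spin from the spin of the ground state upwards. For a
ferromagnet one expects the energy to decrease with the spin. This property was
named \emph{ferromagnetic ordering of energy levels} by Nachtergaele, Spitzer and
Starr \cite{NSS}, who proved it for open chains of spin $\frac12$. Nachtergaele and
Starr \cite{NS1} proved it for open chains of arbitrary spins, and there is an
extension to $U_q(\fsl(2))$ in \cite{NNS}. It can fail if the chain is closed to a
ring, see \cite{SST}.

In higher rank the spins are replaced by dominant weights with the dominance order.
The known results concern the vector representation of $\fsl(N)$, where the
Hamiltonian is a linear combination of adjacent transpositions. They are due to
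Bacher \cite{Ba} and Hakobyan \cite{Ha}; see also the survey \cite{NS2}. This leaves
the problem of deciding which representations of which simple Lie algebras have the
ordering. We know of no earlier proof of it in rank greater than one for any
representation other than the vector representation of $\fsl(N)$ and its dual.

We solve this problem. There are three results.
\begin{itemize}
\item The ordering holds for every chain of symmetric powers of the vector
representation of $\fsl(N)$. It is strict if all the sites carry the same
representation. This is Theorem~\ref{thm:main}.
\item Apart from these representations and their duals, the ordering fails for
every non-trivial irreducible representation of every simple Lie algebra. This is
Theorem~\ref{thm:class}.
\item The principal consequence of the ordering, that the first excited level lies
in a component one simple root below the ground state, holds for every
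representation. This is Theorem~\ref{thm:gap}.
\end{itemize}

The proofs for $\fsl(2)$ in \cite{NSS}, \cite{NS1} and \cite{NNS} apply the
Perron--Frobenius theorem in a basis of noncrossing diagrams and then use induction
on the length of the chain. We keep the first of these ideas. By Howe duality the
multiplicity spaces of a chain of $L$ symmetric powers are weight spaces for
$\fgl(L)$, and we use their canonical bases. The Perron--Frobenius theorem has also
been applied to general algebras with positive bases, in \cite{KM}.

The new step replaces the induction. For $\lambda\ge\mu$ we construct a linear map
from the multiplicity space for $\mu$ to the multiplicity space for $\lambda$. This
map preserves positivity, and its commutator with the Hamiltonian has entries of
one sign. It therefore takes a lowest state for $\mu$ to a trial state for
$\lambda$ whose energy is no higher. The comparison is made directly for any two
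comparable weights.

All representations are finite dimensional. We fix an invariant form $(\,,\,)$ on
$\fg$ which is positive definite on the real span of the roots. The irreducible
representation of highest weight $\lambda$ is $V(\lambda)$, the half sum of the
positive roots is $\rho$ and the longest element of the Weyl group is $w_0$. We
write $\lambda\ge\mu$ if $\lambda-\mu$ is a sum of simple roots. For $\fsl(N)$ we
label representations by partitions; on partitions of a given size this is the usual
dominance order.

\section{Spin chains}
\subsection{Casimir operators}
The quadratic Casimir acts on $V(\lambda)$ by the scalar
$c(\lambda)=(\lambda,\lambda+2\rho)$. If $\lambda>\mu$ are dominant then
\begin{equation}\label{eq:cas}
c(\lambda)-c(\mu)=(\lambda-\mu,\lambda+\mu+2\rho)>0.
\end{equation}
Let $\Omega=\sum_a x_a\otimes x^a$, where $\{x_a\}$ and $\{x^a\}$ are dual bases of
$\fg$. Each $V(\lambda)$ has an inner product invariant under a compact form of
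$\fg$, and $\Omega$ is then self-adjoint on the tensor product of any two of these.
The subscripts in $\Omega_{ij}$ indicate the two factors on which it acts.

\begin{lemma}\label{lem:h}
Let $V=V(\nu)$ and define $h=(\nu,\nu)-\Omega$ on $V\otimes V$.
\begin{enumerate}
\item On the isotypic component of $\otimes^LV$ of highest weight $\sigma$, the
operator $\sum_{i<j}h_{ij}$ is the scalar $\frac12(c(L\nu)-c(\sigma))$.
\item The operator $h$ is positive semidefinite and its kernel is $V(2\nu)$.
\item The common kernel of the operators $h_{i,i+1}$ on $\otimes^LV$ is $V(L\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Casimir acts on $\otimes^LV$ by $Lc(\nu)+2\sum_{i<j}\Omega_{ij}$, and each
$h_{ij}$ annihilates the vectors of weight $L\nu$. This gives (1). The case $L=2$
and \eqref{eq:cas} give (2).

The common kernel in (3) contains $V(L\nu)$. Conversely, since $V(2\nu)$ consists
of symmetric tensors, a vector in the common kernel is symmetric. It is then
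annihilated by every $h_{ij}$, and so lies in $V(L\nu)$ by (1) and \eqref{eq:cas}.
\end{proof}

\subsection{Energy levels}
\begin{defn}
The \emph{ferromagnetic Heisenberg chain} with sites $V_1,\dotsc,V_L$ and couplings
$J_1,\dotsc,J_{L-1}>0$ is the operator
\begin{equation*}
H=-\sum_{i=1}^{L-1}J_i\,\Omega_{i,i+1}
\end{equation*}
on $V_1\otimes\dotsb\otimes V_L$. If $V(\lambda)$ occurs in this tensor product then
$E(\lambda)$ is the least eigenvalue of $H$ on its isotypic component.
\end{defn}

\begin{defn}
The chain is \emph{ordered} if $E(\lambda)\le E(\mu)$ whenever $\lambda>\mu$ and
both occur. It is \emph{strictly ordered} if all these inequalities are strict.
\end{defn}

These properties are unchanged if $\Omega$ is multiplied by a positive number or a
scalar is added to it. In \S\ref{sec:howe}, in \S\ref{sec:sym} and in the examples
we use this freedom for $\fsl(N)$ to take
\begin{equation}\label{eq:gl}
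\Omega=\sum_{a,b=1}^N u_{ab}\otimes u_{ba},
\end{equation}
where the $u_{ab}$ are the matrix units of $\fgl(N)$. Let $\mathrm{ct}(\lambda)$ be
the sum of the contents of the cells of a partition $\lambda$. If the sites are
$V(\nu_1),\dotsc,V(\nu_L)$ then $\sum_{i<j}\Omega_{ij}$ acts on the component
$\lambda$ by $\mathrm{ct}(\lambda)-\sum_i\mathrm{ct}(\nu_i)$.

\begin{ex}\label{ex:sym}
Take three copies of $\Sym^2\bC^3$ with $J_1=J_2=1$. On the component $\lambda$ we
have $H=\Omega_{13}+3-\mathrm{ct}(\lambda)$. The eigenvalues of $\Omega$ on the
components $(4)$, $(3,1)$, $(2,2)$ are $4$, $0$, $-2$, and the Pieri rule shows which
of these are available for each $\lambda$. This gives
\begin{center}
\begin{tabular}{c|ccccccc}
$\lambda$ & $(6)$ & $(5,1)$ & $(4,2)$ & $(4,1,1)$ & $(3,3)$ & $(3,2,1)$ & $(2,2,2)$\\ \hline
$E(\lambda)$ & $-8$ & $-6$ & $-4$ & $0$ & $0$ & $1$ & $4$
\end{tabular}
\end{center}
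The two partitions with equal energy are incomparable, so this chain is strictly
ordered.
\end{ex}

\begin{ex}\label{ex:ext}
Take three copies of $\Lambda^2\bC^4$ with $J_1=J_2=1$. Now
$H=\Omega_{13}-3-\mathrm{ct}(\lambda)$, and the eigenvalues of $\Omega$ on $(2,2)$,
$(2,1,1)$, $(1^4)$ are $2$, $0$, $-4$. This gives $E(2,2,2)=0$ and $E(2,2,1,1)=-2$.
Since $(2,2,2)>(2,2,1,1)$, this chain is not ordered.
\end{ex}

\section{Canonical bases}
\subsection{Schur algebras}
Fix $L$ and $n$. The \emph{Schur algebra} $S$ is the image of the enveloping algebra
of $\fgl(L,\bR)$ in the endomorphisms of $\otimes^n\bR^L$. A \emph{weight} is a
sequence $\kappa$ of $L$ non-negative integers with sum $n$, and $1_\kappa\in S$ is
the projection onto the corresponding weight space. We write $e_i$ and $f_i$ for the
images of the Chevalley generators. The adjoint for the standard inner product is an
anti-involution $s\mapsto s^*$ of $S$, with $e_i^*=f_i$ and $1_\kappa^*=1_\kappa$.

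The simple $S$-modules $W(\lambda)$ are indexed by the partitions of $n$ with at
most $L$ parts. The space $1_\lambda W(\lambda)$ is spanned by a highest weight
vector $w_\lambda$. For a partition $\mu$, the space $1_\mu W(\lambda)$ is non-zero
if and only if $\lambda\ge\mu$. As a submodule of $\otimes^n\bR^L$, the module
$W(\lambda)$ has a positive definite inner product such that
\begin{equation*}
\langle sx,x'\rangle=\langle x,s^*x'\rangle .
\end{equation*}
Distinct weight spaces are orthogonal, and we take
$\langle w_\lambda,w_\lambda\rangle=1$.

The canonical basis of the $q$-Schur algebra was introduced in \cite{BLM}, and it is
described in terms of the Kazhdan--Lusztig basis in \cite{Du1}. We use its
specialisation at $q=1$. The following theorem lists all that we need. Parts (1) and
(2) are in \cite{BLM} and \cite{Du1}, part (3) is in \cite{Gr}, and part (4) is in
\cite{Du2} and \cite{GL}.

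\begin{thm}\label{thm:basis}
The algebra $S$ has a basis $\cB$ with the following properties.
\begin{enumerate}
\item Each element of $\cB$ lies in some $1_\kappa S1_{\kappa'}$. Each $1_\kappa$
is in $\cB$, and so is each non-zero $e_i1_\kappa$ and $f_i1_\kappa$.
\item If $b\in\cB$ then $b^*\in\cB$.
\item The product of two elements of $\cB$ is a linear combination of elements of
$\cB$ with non-negative coefficients.
\item Put $\cB(\lambda)=\{b\in\cB : bw_\lambda\ne0\}$. The vectors $bw_\lambda$ for
$b\in\cB(\lambda)$ are distinct and form a basis of $W(\lambda)$.
\end{enumerate}
\end{thm}

We call the basis in (4) the canonical basis of $W(\lambda)$. It consists of weight
vectors. Note that $\cB(\lambda)\subset S1_\lambda$. Since $1_\lambda W(\lambda)$
is one dimensional, we also have
\begin{equation}\label{eq:top}
\cB(\lambda)\cap 1_\lambda S1_\lambda=\{1_\lambda\}.
\end{equation}

\subsection{Howe duality}\label{sec:howe}
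The Lie algebras $\fgl(N)$ and $\fgl(L)$ have commuting actions on the polynomials in
variables $z_{ai}$, for $1\le a\le N$ and $1\le i\le L$. By Howe duality \cite{Ho},
the polynomials of degree $n$ decompose as
\begin{equation*}
\bigoplus_\lambda V(\lambda)\otimes_\bR W(\lambda),
\end{equation*}
where the sum is over partitions of $n$ with at most $\min(N,L)$ parts. Taking the
weight $k=(k_1,\dotsc,k_L)$ for $\fgl(L)$ gives
\begin{equation}\label{eq:howe}
\Sym^{k_1}\bC^N\otimes\dotsb\otimes\Sym^{k_L}\bC^N
\cong\bigoplus_\lambda V(\lambda)\otimes_\bR 1_kW(\lambda).
\end{equation}

\begin{lemma}\label{lem:omega}
On the space \eqref{eq:howe} we have $\Omega_{i,i+1}=e_if_i-k_i$.
\end{lemma}

\begin{proof}
Write $\partial_{ai}=\partial/\partial z_{ai}$. The matrix unit $u_{ab}$ acts on the
$i$-th site by $z_{ai}\partial_{bi}$. The generators act by
$e_i=\sum_a z_{ai}\partial_{a,i+1}$ and $f_i=\sum_b z_{b,i+1}\partial_{bi}$. Hence
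\begin{equation*}
e_if_i=\sum_{a,b}z_{ai}z_{b,i+1}\partial_{a,i+1}\partial_{bi}
+\sum_a z_{ai}\partial_{ai}=\Omega_{i,i+1}+k_i. \qedhere
\end{equation*}
\end{proof}

\subsection{Positive cones}
Let $S_+$ be the set of non-negative linear combinations of $\cB$. This is closed
under multiplication and under $*$. For $x\in W(\lambda)$ write $x\succeq0$ if the
coordinates of $x$ in the canonical basis are non-negative, and write $x\succeq x'$
if $x-x'\succeq0$.

\begin{lemma}\label{lem:cone}
Let $x,x'\succeq0$ in $W(\lambda)$ and let $s\in S_+$. Then $sx\succeq0$ and
$\langle x,x'\rangle\ge0$.
\end{lemma}

\begin{proof}
We may take $x=bw_\lambda$ and $x'=b'w_\lambda$ with $b,b'\in\cB(\lambda)$. Every
element of $\cB$ sends $w_\lambda$ to zero or to a canonical basis vector. Since
$sb\in S_+$, this gives $sx\succeq0$. In particular $b^*b'w_\lambda\succeq0$. This
vector has weight $\lambda$, so it is a non-negative multiple of $w_\lambda$. Hence
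$\langle x,x'\rangle=\langle w_\lambda,b^*b'w_\lambda\rangle\ge0$.
\end{proof}

\subsection{The comparison map}
Let $\lambda\ge\mu$ be partitions of $n$ with at most $L$ parts. The canonical basis
of $W(\mu)$ is indexed by elements of the algebra $S$, and these elements also act
on $W(\lambda)$. This is what allows us to compare the two modules.

\begin{defn}
Let $y$ be the sum of the canonical basis vectors in $1_\mu W(\lambda)$. The
\emph{comparison map} is the linear map $T\colon W(\mu)\rightarrow W(\lambda)$
defined by
\begin{equation*}
T(bw_\mu)=by\qquad\text{for $b\in\cB(\mu)$}.
\end{equation*}
\end{defn}

The vector $y$ is non-zero because $\lambda\ge\mu$. The map $T$ preserves weights,
by Theorem~\ref{thm:basis}(1).

\begin{ex}
Take $L=2$ and $\lambda=(\mu_1+a,\mu_2-a)$, and put $m=\mu_1-\mu_2$. The canonical
bases are given by the divided powers $f^{(j)}=f^j/j!$, and
\begin{equation*}
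T(f^{(j)}w_\mu)=f^{(j)}f^{(a)}w_\lambda=\binom{a+j}{j}f^{(a+j)}w_\lambda
\qquad(0\le j\le m).
\end{equation*}
The eigenvalue of $ef$ on $f^{(j)}w_\mu$ is $(j+1)(m-j)$. Its eigenvalue on the image
of this vector is $(a+j+1)(a+m-j)$, which is at least as large.
\end{ex}

\begin{prop}\label{prop:T}
Let $x\succeq0$ in $W(\mu)$.
\begin{enumerate}
\item We have $Tx\succeq0$, and $Tx\ne0$ if $x\neq0$.
\item For all $s\in S_+$ we have $sTx\succeq Tsx$.
\end{enumerate}
\end{prop}

\begin{proof}
It is sufficient to take $x=bw_\mu$ with $b\in\cB(\mu)$. Then $Tx=by\succeq0$ by
Lemma~\ref{lem:cone}.

Write $b^*b=\sum_{b'}p_{b'}b'$, where $p_{b'}\ge0$ and $b'$ runs over
$\cB\cap1_\mu S1_\mu$. By \eqref{eq:top}, every $b'\ne1_\mu$ in this sum annihilates
$w_\mu$. Therefore
\begin{equation*}
p_{1_\mu}=\langle w_\mu,b^*bw_\mu\rangle=\langle x,x\rangle>0.
\end{equation*}
Now apply $b^*b$ to $y$. Each $b'y\succeq0$, so $b^*by\succeq p_{1_\mu}y$. It follows
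that $b^*by\ne0$ and hence that $by\ne0$. This proves (1).

For (2), write $sb=\sum_{b'\in\cB}q_{b'}b'$ with $q_{b'}\ge0$. Then
$sx=\sum_{b'\in\cB(\mu)}q_{b'}b'w_\mu$, and so
\begin{equation*}
sTx-Tsx=\sum_{b'\in\cB\setminus\cB(\mu)}q_{b'}\,b'y\succeq0. \qedhere
\end{equation*}
\end{proof}

\section{Symmetric powers}\label{sec:sym}
\subsection{Largest eigenvalues}
Fix a weight $k$, and let $s\in S_+\cap1_kS1_k$ satisfy $s^*=s$. If $1_kW(\lambda)$
is non-zero, let $r_\lambda(s)$ be the largest eigenvalue of $s$ on this space. By
Lemma~\ref{lem:cone} the matrix of $s$ in the canonical basis has non-negative
entries. By the Perron--Frobenius theorem, $r_\lambda(s)$ is its spectral radius and
has an eigenvector $x\succeq0$. This form of the theorem does not require the matrix
to be irreducible.

In the next two propositions $\lambda\ge\mu$ and $1_kW(\mu)\ne0$. Then
$1_kW(\lambda)\neq0$, by Proposition~\ref{prop:T}(1).

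\begin{prop}\label{prop:weak}
We have $r_\lambda(s)\ge r_\mu(s)$.
\end{prop}

\begin{proof}
Put $r=r_\mu(s)$. Choose a non-zero $x\succeq0$ in $1_kW(\mu)$ with $sx=rx$, and put
$z=Tx$. By Proposition~\ref{prop:T} the vector $z\in1_kW(\lambda)$ is non-zero, and
\begin{equation*}
z\succeq0,\qquad sz-rz=sTx-Tsx\succeq0.
\end{equation*}
By Lemma~\ref{lem:cone} these two vectors have non-negative inner product. Hence
\begin{equation}\label{eq:trial}
r\langle z,z\rangle\le\langle z,sz\rangle\le r_\lambda(s)\langle z,z\rangle,
\end{equation}
and the result follows.
\end{proof}

Equality for a sum of operators imposes a condition on each of the summands.

\begin{prop}\label{prop:equal}
Suppose that $s=\sum_iJ_is_i$, where $J_i>0$ and $s_i\in S_+\cap1_kS1_k$. If
$r_\lambda(s)=r_\mu(s)$ then there is a subspace $U\subseteq1_kW(\mu)$ such that
$TU\ne0$ and, for every $i$,
\begin{equation*}
s_iU\subseteq U\qquad\text{and}\qquad s_iT=Ts_i\ \text{ on $U$}.
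\end{equation*}
\end{prop}

\begin{proof}
Keep the notation of the previous proof. Write $x=\sum_{v\in X}x_vv$, where $X$ is a
set of canonical basis vectors and each $x_v>0$. Let $U$ be the span of $X$. Then
$TU$ contains $z\neq0$.

For $v\in X$ we have $rx=sx\succeq J_ix_v\,s_iv\succeq0$. So every basis vector which
appears in $s_iv$ is in $X$. This shows that $s_iU\subseteq U$.

Both inequalities in \eqref{eq:trial} are now equalities. Since $s$ is self-adjoint
and $r$ is its largest eigenvalue on $1_kW(\lambda)$, this forces $sz=rz$. Therefore
\begin{equation*}
0=sTx-Tsx=\sum_i\sum_{v\in X}J_ix_v\,(s_iTv-Ts_iv).
\end{equation*}
By Proposition~\ref{prop:T}(2) each term has non-negative coordinates, so each term
is zero.
\end{proof}

\subsection{Ordering of energy levels}
The following observation rules out equality when the sites are all the same.

\begin{lemma}\label{lem:poly}
On $\otimes^L\Sym^m\bC^N$ the operator $\sum_{i<j}\Omega_{ij}$ lies in the real
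unital algebra generated by the operators $\Omega_{i,i+1}$.
\end{lemma}

\begin{proof}
The tensor square of $\Sym^m\bC^N$ is the sum of the representations $V(2m-j,j)$ for
$0\le j\le m$, each with multiplicity one. The transposition acts on these by signs.
The partitions are totally ordered, so by \eqref{eq:cas} the operator $\Omega$ acts
on them by distinct real scalars. Hence the transposition is a real polynomial in
$\Omega$. The algebra therefore contains all permutations of the factors. Each
$\Omega_{ij}$ is the conjugate of $\Omega_{12}$ by a permutation.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $k_1,\dotsc,k_L\ge1$. For all positive couplings, the ferromagnetic
Heisenberg chain for $\fsl(N)$ with sites
$\Sym^{k_1}\bC^N,\dotsc,\Sym^{k_L}\bC^N$ is ordered. If $k_1=\dotsb=k_L$ then it is
strictly ordered.
\end{thm}

\begin{proof}
Put $s_i=e_if_i1_k=(f_i1_k)^*(f_i1_k)$ and $s=\sum_iJ_is_i$. These elements are fixed
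by $*$, and they lie in $S_+\cap1_kS1_k$ by Theorem~\ref{thm:basis}. By
\eqref{eq:howe} and Lemma~\ref{lem:omega},
\begin{equation*}
E(\lambda)=\sum_iJ_ik_i-r_\lambda(s)
\end{equation*}
for every $\lambda$ which occurs. So the chain is ordered, by
Proposition~\ref{prop:weak}.

Now let the $k_i$ be equal, and suppose that $E(\lambda)=E(\mu)$ with $\lambda>\mu$.
By Lemmas~\ref{lem:omega} and~\ref{lem:poly} there is a non-commutative polynomial
$p$ in the $s_i$ which acts on \eqref{eq:howe} as $\sum_{i<j}\Omega_{ij}$. By
Lemma~\ref{lem:h}(1) and \eqref{eq:cas}, it acts on $1_kW(\lambda)$ and $1_kW(\mu)$
by two different scalars. On the other hand, Proposition~\ref{prop:equal} gives a
subspace $U$ with $TU\ne0$ on which $pT=Tp$. This is a contradiction.
\end{proof}

The hypothesis for strictness cannot simply be omitted.

\begin{ex}
Take $N=3$ and $k=(2,1,2)$. Both $(3,1,1)$ and $(2,2,1)$ occur. The product
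$\Sym^3\bC^3\otimes\Sym^2\bC^3$ has no constituent with three rows. So in both
components each pair of adjacent sites is in the representation $V(2,1)$, on which
$\Omega=-1$. Hence $E(3,1,1)=E(2,2,1)=J_1+J_2$ for all couplings.
\end{ex}

Proposition~\ref{prop:weak} applies to any self-adjoint element of $S_+\cap1_kS1_k$.
So the weak inequalities hold for other interactions as well. One example is the
Hamiltonian $-\sum_{i,t}J_{i,t}\,e_i^tf_i^t$ with $J_{i,t}\ge0$, whose terms are
polynomials of higher degree in the $\Omega_{i,i+1}$.

\section{Other representations}
In this section we show that the failure in Example~\ref{ex:ext} is typical. Let
$\fg$ be simple and let $\nu\ne0$ be dominant. Fix a simple root $\alpha$ such that
$m=\langle\nu,\alpha^\vee\rangle$ is positive.

\subsection{Depth}
Define the \emph{depth} of a weight $\gamma$ of $V(\nu)$ to be the coefficient of
$\alpha$ when $\nu-\gamma$ is written in the basis of simple roots. Let $d$ be the
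depth of the lowest weight $w_0\nu$. Every weight has depth at most $d$. Since
$\nu-m\alpha$ is a weight, we have $d\ge m$.

\begin{lemma}\label{lem:depth}
If $d=m$ then $\fg\cong\fsl(N)$ and $V(\nu)$ is the $m$-th symmetric power of the
vector representation or of its dual.
\end{lemma}

\begin{proof}
Let $\beta$ be the highest root. It involves every simple root, and $\beta^\vee$
involves every simple coroot. So the depth of the weight
$\nu-\langle\nu,\beta^\vee\rangle\beta$ is at least the sum of the values of $\nu$ on
all the simple coroots. This sum is therefore at most $m$. Hence $\nu=m\omega$, where
$\omega$ is the fundamental weight associated to $\alpha$.

It follows that, for each $w$ in the Weyl group, the coefficient of $\alpha$ in
$\omega-w\omega$ is $0$ or $1$. So $(\omega,\omega-w\omega)$ is $0$ or
$(\omega,\alpha)$, and in the first case $w\omega=\omega$. Thus any two distinct
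points in the orbit of $\omega$ are the same distance apart. The orbit spans the
weight space and has barycentre zero. It is therefore the set of vertices of a
regular simplex of full dimension.

Let $N$ be the number of vertices. The Weyl group is a transitive subgroup of the
symmetry group $\fS_N$ of the simplex. It is generated by reflections, which are
transpositions, so it is all of $\fS_N$. Hence the root system has type $A_{N-1}$.
The only fundamental weights in this type whose orbits have $N$ elements are the
first and the last.
\end{proof}

\subsection{A weak bond}
\begin{prop}\label{prop:fail}
If $d>m$ then there is a chain with $V(\nu)$ at each site which is not ordered.
\end{prop}

\begin{proof}
The stabiliser of $\nu$ in the Weyl group is generated by the reflections in the
simple roots orthogonal to $\nu$. Let $\gamma$ be the conjugate of $w_0\nu$ under
this stabiliser which is dominant for these roots. As $\alpha$ is not one of them,
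$\gamma$ has depth $d$. Choose $L\ge4$ so large that $(L-1)\nu+\gamma$ is dominant,
and put
\begin{equation*}
\lambda=L\nu-(m+1)\alpha,\qquad\mu=(L-1)\nu+\gamma,\qquad
M=V((L-1)\nu)\otimes V(\nu).
\end{equation*}
Then $\lambda\ge\mu$, because $d\ge m+1$. We regard $M$ as a subspace of
$\otimes^LV(\nu)$.

The theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} says that
$V(\sigma)\otimes V(\tau)$ contains the irreducible representation whose highest
weight is the dominant conjugate of $\sigma+w_0\tau$. So $V(\mu)$ occurs in $M$.

The highest weight of any constituent of $M$ is the sum of $(L-1)\nu$ and a weight of
$V(\nu)$. Since $\nu-(m+1)\alpha$ is not a weight, $\lambda$ is not such a highest
weight. In particular $\lambda\ne\mu$.

However $V(\lambda)$ does occur in $\otimes^LV(\nu)$. To see this, consider the copy
of $\fsl(2)$ associated to $\alpha$, and let $R_j$ be its irreducible representation
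of highest weight $j$. The weight spaces of $\otimes^LV(\nu)$ with weights
$L\nu-j\alpha$ form a copy of $\otimes^LR_m$, which is annihilated by the raising
operators of the other simple roots. This contains $R_{2m}\otimes R_{(L-2)m}$, and
hence contains $R_{Lm-2j}$ for $0\le j\le2m$. Taking $j=m+1$ gives a highest weight
vector of weight $\lambda$.

Now take $J_1=\dotsb=J_{L-2}=1$ and $J_{L-1}=\varepsilon$. For $\varepsilon=0$ the
lowest eigenspace of $H$ is $M$, by Lemma~\ref{lem:h}. So $E(\mu)<E(\lambda)$ for
$\varepsilon=0$. By continuity this inequality persists for small $\varepsilon>0$.
\end{proof}

\subsection{Classification}
The diagram automorphism of $\fsl(N)$ preserves $\Omega$ and the dominance order, and
takes each irreducible representation to its dual. So Theorem~\ref{thm:main} also
holds for the duals of the symmetric powers. Combining this with
Lemma~\ref{lem:depth} and Proposition~\ref{prop:fail} gives the classification.

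\begin{thm}\label{thm:class}
Let $V$ be a non-trivial irreducible representation of a complex simple Lie algebra
$\fg$. The following are equivalent.
\begin{enumerate}
\item Every ferromagnetic Heisenberg chain with $V$ at each site is ordered.
\item Every ferromagnetic Heisenberg chain with $V$ at each site is strictly ordered.
\item The Lie algebra is isomorphic to $\fsl(N)$, and $V$ is a symmetric power of the
vector representation or of its dual.
\end{enumerate}
\end{thm}

\section{Spectral gap}
Let $\fg$ be any simple Lie algebra and take a chain of length $L\ge2$ with
$V=V(\nu)$ at each site, where $\nu\ne0$. By Lemma~\ref{lem:h} the space of ground
states is $V(L\nu)$. The \emph{spectral gap} is the difference between the two lowest
distinct eigenvalues of $H$. If the chain is ordered then the gap is attained in a
component $L\nu-\alpha$ with $\alpha$ a simple root. In this section we prove this
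conclusion for every $\fg$ and $\nu$.

For symmetric powers the conclusion also follows from the theorem of Caputo, Liggett
and Richthammer \cite{CLR}. For a general representation we estimate the angle
between two projections. The passage from angles to a gap is the method of
\cite{FNW}, and Kassabov \cite{Ka} showed that angles give the exact gap for finite
Coxeter groups. The new input is Lemma~\ref{lem:angle}.

\subsection{Three sites}
Let $\Pi$ be the orthogonal projection of $V\otimes V$ onto $V(2\nu)$.

\begin{lemma}\label{lem:angle}
On the orthogonal complement of $V(3\nu)$ in $\otimes^3V$ we have
$\|\Pi_{12}\Pi_{23}\|\le\frac12$.
\end{lemma}

\begin{proof}
We work in one isotypic component for $\fg$, other than $V(3\nu)$. It is preserved by
$\fS_3$, and by Lemma~\ref{lem:h} the operator $h_{12}+h_{13}+h_{23}$ acts on it by a
scalar $\Delta>0$.

Let $v$ be a unit vector in this component with $\Pi_{12}v=v$. Then $v$ is fixed by
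the transposition $(12)$. So $v=v'+v''$, where $v'$ is fixed by $\fS_3$, and $v''$ is
fixed by $(12)$ and lies in the isotypic part for the two dimensional representation
of $\fS_3$. By symmetry,
\begin{equation*}
\langle v',h_{12}v'\rangle=\tfrac13\Delta\|v'\|^2.
\end{equation*}

Write the isotypic part containing $v''$ as $\bC^2\otimes K$. The compression of
$h_{12}$ to this space is positive semidefinite and commutes with $(12)$. So it has
the form $p_+\otimes A_++p_-\otimes A_-$, where $p_\pm$ are the projections onto the
eigenlines of $(12)$ in $\bC^2$ and $A_\pm\ge0$. The sum of the conjugates of $p_\pm$
under the three cyclic permutations is the scalar $\frac32$. Hence
$\frac32(A_++A_-)=\Delta$, and so
\begin{equation*}
\langle v'',h_{12}v''\rangle\le\tfrac23\Delta\|v''\|^2.
\end{equation*}

Since $h_{12}v=0$, we have $\langle v',h_{12}v'\rangle=\langle v'',h_{12}v''\rangle$.
Therefore $\|v'\|^2\le2\|v''\|^2$, that is, $\|v'\|^2\le\frac23$. It follows that
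\begin{equation*}
\langle v,(13)v\rangle=\|v'\|^2-\tfrac12\|v''\|^2
\end{equation*}
lies between $-\frac12$ and $\frac12$. So the self-adjoint operator
$\Pi_{12}(13)\Pi_{12}$ has norm at most $\frac12$. The result follows because
$\Pi_{23}=(13)\Pi_{12}(13)$.
\end{proof}

\begin{lemma}\label{lem:anti}
Put $P=1-\Pi_{12}$ and $Q=1-\Pi_{23}$. For all $t>0$,
\begin{equation*}
PQ+QP\ge-\tfrac12(tP+t^{-1}Q).
\end{equation*}
\end{lemma}

\begin{proof}
Both sides vanish on $V(3\nu)$. Its orthogonal complement is an orthogonal sum of
subspaces of dimension one or two which are irreducible for the pair of projections
$P,Q$. On a subspace of dimension one the inequality is clear. On a subspace of
dimension two, $P=aa^*$ and $Q=bb^*$ for unit vectors $a$ and $b$, and we may take
$\eta=\langle a,b\rangle$ to be positive. The angle between the lines orthogonal to
$a$ and $b$ also has cosine $\eta$, so $\eta\le\frac12$ by Lemma~\ref{lem:angle}.
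Putting $u=t^{1/2}a+t^{-1/2}b$, we have
\begin{equation*}
PQ+QP+\eta\,(tP+t^{-1}Q)=\eta\,uu^*\ge0. \qedhere
\end{equation*}
\end{proof}

\subsection{The gap}
The Laplacian of the path with weights $J_i$ is the symmetric matrix of the quadratic
form $\sum_iJ_i(\xi_i-\xi_{i+1})^2$ on $\bR^L$. Let $\theta$ be its least non-zero
eigenvalue. Let $\delta$ be the least non-zero value of $(\nu,\alpha)$ as $\alpha$
runs over the simple roots.

\begin{thm}\label{thm:gap}
For every simple Lie algebra, every $\nu\ne0$ and all positive couplings, the
spectral gap of the chain with $V(\nu)$ at each site is $\delta\theta$. It is attained
in the component $L\nu-\alpha$ for any simple root $\alpha$ with $(\nu,\alpha)=\delta$.
\end{thm}

\begin{proof}
We replace $H$ by $H'=\sum_iJ_ih_{i,i+1}$, which differs from it by a scalar and has
kernel $V(L\nu)$. Let $\alpha$ be a simple root with $(\nu,\alpha)>0$. Then
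$2\nu-\alpha$ is dominant and
\begin{equation}\label{eq:one}
\tfrac12\bigl(c(2\nu)-c(2\nu-\alpha)\bigr)=2(\nu,\alpha).
\end{equation}
The weight space $L\nu-\alpha$ of $\otimes^LV$ has dimension $L$, and $\fS_L$ acts on
it by permuting a basis. By Lemma~\ref{lem:h} and \eqref{eq:one}, the operator
$h_{i,i+1}$ acts on it as $(\nu,\alpha)(1-\tau_i)$, where $\tau_i$ transposes $i$ and
$i+1$. So $H'$ acts as $(\nu,\alpha)$ times the Laplacian. The eigenvectors with
non-zero eigenvalue are orthogonal to $V(L\nu)$, and so are highest weight vectors.
Hence $E(L\nu-\alpha)-E(L\nu)=(\nu,\alpha)\theta$. It remains to prove that the gap is
at least $\delta\theta$.

If $V(\sigma)$ occurs in $V\otimes V$ and $\sigma\ne2\nu$, then $\sigma-\nu$ is a
weight of $V$ other than $\nu$. So $\sigma\le2\nu-\alpha$ for some simple root
$\alpha$ with $(\nu,\alpha)>0$. By \eqref{eq:cas} and \eqref{eq:one} this gives
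$h\ge2\delta(1-\Pi)$. Put $P_i=1-\Pi_{i,i+1}$ and $G=\sum_iJ_iP_i$. Then
$H'\ge2\delta G$, and these two operators have the same kernel. So it is sufficient
to prove that $G^2\ge\frac12\theta G$.

The Laplacian is $B^{\mathrm t}DB$, where $D$ is the diagonal matrix of couplings and
$(B\xi)_i=\xi_i-\xi_{i+1}$. Its non-zero eigenvalues are the eigenvalues of
$BB^{\mathrm t}D$. This matrix is tridiagonal, with negative entries next to the
diagonal. By the Perron--Frobenius theorem its least eigenvalue $\theta$ has an
eigenvector with positive entries $x_1,\dotsc,x_{L-1}$. Thus
\begin{equation*}
2J_ix_i-J_{i-1}x_{i-1}-J_{i+1}x_{i+1}=\theta x_i,
\end{equation*}
where terms with index $0$ or $L$ are omitted.

If $|i-j|>1$ then $P_i$ and $P_j$ commute, so $P_iP_j\ge0$. Apply
Lemma~\ref{lem:anti} to $P_i$ and $P_{i+1}$ with $t=x_{i+1}/x_i$. This gives
\begin{equation*}
G^2\ge\sum_iJ_i\left(J_i-\frac{J_{i-1}x_{i-1}+J_{i+1}x_{i+1}}{2x_i}\right)P_i
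=\tfrac12\theta G. \qedhere
\end{equation*}
\end{proof}

\begin{ex}
If every $J_i=1$ then $\theta=2-2\cos(\pi/L)$. In Example~\ref{ex:sym} we have $L=3$
and $\delta=2$. So the gap is $2$, in agreement with the table.
\end{ex}

\end{document}
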